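\documentclass[12pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Gy}{\mathsf{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\eu}{eu}

\title{A Tableau Rule for Quiver Coefficients\\ of Classical Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a positive combinatorial rule for Buch's cohomological quiver coefficients of every orbit closure of a quiver of type $A$ or $D$, in any orientation. The coefficients count families of Edelman--Greene tableaux, decorated at the branch vertex by data from the weak order on preclans. The same rule applies to the Harder--Narasimhan strata of acyclic quivers of types $\widetilde A$ and $\widetilde D$.
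\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic problem in the theory of degeneracy loci is to find positive formulas for the classes of quiver loci. Let $Q$ be a quiver without oriented cycles, and write $t(a)\to h(a)$ for an arrow $a$. Attach a complex vector space $E_i$ of dimension $e_i$ to each vertex, and put
\[
V=\bigoplus_a\Hom(E_{t(a)},E_{h(a)}),\qquad G=\prod_iGL(E_i),\qquad M_i=\bigoplus_{h(a)=i}E_{t(a)}.
\]
For a $G$-stable closed subvariety $\Omega\subseteq V$, Buch \cite{Buch} defined the \emph{quiver coefficients} $c_\mu(\Omega)$ by
\begin{equation}\label{eq:cmu}
[\Omega]=\sum_\mu c_\mu(\Omega)\prod_i s_{\mu_i}(E_i-M_i)\in H_G^*(V),
\end{equation}
where $\mu_i$ runs over partitions with at most $e_i$ parts. He conjectured that they are nonnegative. We are concerned with the problem of finding objects that they count. Such rules are available in two cases:
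\begin{itemize}
\item For equioriented quivers of type $A$, the $c_\mu$ are the coefficients of Buch and Fulton \cite{BF}, and Knutson, Miller and Shimozono \cite{KMS} proved that they count sequences of tableaux.
\item For the two other orientations of $A_3$, rules were given by Buch \cite{Buch}.
\end{itemize}
For general Dynkin quivers there are formulas involving cancellation \cite{Buch,Rim,All}. In this paper we solve the problem when
\begin{equation}\label{eq:scope}
\text{$Q$ is of type $A_n$ or $D_n$, with an arbitrary orientation}.
\end{equation}
Type $E$ and the $K$-theoretic coefficients are not treated here.

\subsection{Lacing Diagrams and Stabilization}
In type $A$, the class $[\Omega]$ is a sum over lacing diagrams of products of double Schubert polynomials, one for each arrow \cite{KMS,BR,KKR}. In the equioriented case one can add many copies of the representation which is both projective and injective. The Schubert polynomials then become Stanley symmetric functions, whose Schur expansions are known. The other orientations have no such representation supported on all vertices, and Buch points out in \cite{Buch} that he could not relate the lacing formula to \eqref{eq:cmu}.

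We will obtain a Stanley symmetric function at each \emph{vertex}, with no stabilization. To do so, we divide $[\Omega]$ by the Euler class of $V$ and expand the quotient as a Laurent series. Reineke's resolution \cite{Rei} writes this series in terms of one Cauchy kernel for each arrow. Expanding the kernels in Schubert polynomials separates the vertices, and what remains at a vertex of valence $k$ is a product of $k$ Schubert polynomials.

\subsection{Forks and a Spherical Subgroup}
The main difficulty is the vertex of valence three, where we have to multiply Schubert polynomials. Here we use the idea of Chen, Fan, Xiong and Yao \cite{CFXY}, which extends work of Wyser \cite{Wyser} and of Pechenik and Weigandt \cite{PW}. The Richardson variety of two inverse Grassmannian permutations is an orbit closure of a spherical subgroup, the intersection of two maximal parabolic subgroups. The orbits are indexed by \emph{preclans}, and the weak order on preclans computes the product. In \cite{CFXY} this leads to a rule for an inverse Grassmannian permutation times a $321$-avoiding permutation.

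The orbits are classified in \cite{CFXY} by means of type $D$ quivers; see \cite{BZ,KR} for related dictionaries. We use the connection in the opposite direction. A leaf whose arrow points to the branch vertex contributes an inverse Grassmannian permutation, once extra variables are introduced. A leaf whose arrow points away from it contributes a $321$-avoiding permutation. If both leaves are of the second kind, we insert a new vertex which turns them into leaves of the first kind.

\subsection{Main results}
The statement uses the following notions.
\begin{itemize}
\item The type $\dd$ of an orbit closure. \hfill Lemma \ref{lem:reineke}
\item Admissible words $u$ and their partners $u^\vee$. \hfill Definition \ref{def:adm}
\item The permutation $w\diamond z$. \hfill Definition \ref{def:diamond}
\item Reduced quivers and unfolding. \hfill Definitions \ref{def:reduced} and \ref{def:unfold}
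\item Laced tableaux. \hfill Definition \ref{def:laced}
\end{itemize}
Roughly, a laced tableau has a word on each arrow, a term of the preclan rule at the branch vertex, and an Edelman--Greene tableau at each vertex. Adding an integer to a sequence always means adding it to every entry.

\subsection*{Main Theorem}
\emph{Let $Q$ be a quiver of type $A$ or $D$ and let $\Omega$ be an orbit closure of type $\dd$. Put $\nu_i=\mu_i-\dim M_i\in\mathbb Z^{e_i}$. If $Q$ is not reduced, replace $(Q,\dd,\nu)$ by its unfolding. Then}
\[
c_\mu(\Omega)=\#\{\text{laced tableaux of type $\dd$ and weight $\nu$}\}.
\]

\begin{example}\label{eg:main}
Let $Q$ be of type $D_4$ with all three arrows pointing to the center $c$, and let $e=(3;2,2,2)$. Let $\Omega$ be the closure of the set of triples of injections whose images share a line. Its type is $\dd=((2;1,1,1),(1;1,1,1))$. Take $\mu_c=(1)$ and the other partitions empty, so that $\nu_c=(-5,-6,-6)$.

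Permutations are written with the letters $0,1,2,\dots$. Each arrow must carry the word $u=10$, whose partner is $u^\vee=(-2,0,-1)=021-2$. Two of the arrows give the product $\Sch_{021}\Sch_{021}$, for which the preclan rule has the two terms $0312$ and $120$. Combining them with the third arrow, we get
\[
021\diamond 0312=0132=s_3,\qquad 021\diamond120=102=s_1 .
\]
Each has one Edelman--Greene tableau of shape $\nu_c+6=(1)$. Hence $c_\mu(\Omega)=2$. Indeed, $\Omega$ is cut out by the determinant of a map $E_1\oplus E_2\oplus E_3\to E_c\oplus E_c$, so
\[
[\Omega]=2s_1(E_c-M_c)+s_1(E_1)+s_1(E_2)+s_1(E_3).
\]
\end{example}

\subsection{Applications}
The proof is local on the quiver, and so it reaches beyond finite type. It also computes Schubert expansions in products of Grassmannians.

\subsection*{Theorem}
\emph{Let $Q$ be an acyclic quiver of type $A$, $D$, $\widetilde A$ or $\widetilde D$. Let $\Omega$ be the closure of a Harder--Narasimhan stratum, or of the orbit of a representation without regular summands.}
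\begin{enumerate}
\item \emph{The Main Theorem holds for $\Omega$, with at most two unfoldings.}
\item \emph{Let $P$ be a general representation of any dimension vector $n\ge e$. Every coefficient in the Schubert expansion of}
\[
\{U\subseteq P:\ U\text{ is a subrepresentation and }P/U\in\Omega\}\subseteq\prod_iGr_{n_i-e_i}(\mathbb C^{n_i})
\]
\emph{is the number of laced tableaux of an explicit weight.}
\end{enumerate}

For $\Omega=V$, the class in (2) was studied by Derksen, Schofield and Weyman \cite{DSW}.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} fixes notation and states the results that we quote. In Section \ref{sec:laurent} we identify quiver coefficients with coefficients of a Laurent series. Sections \ref{sec:arrows}, \ref{sec:vertices} and \ref{sec:forks} treat arrows, vertices of valence at most two, and branch vertices. The theorems are proved in Section \ref{sec:schur}.

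\section{Preliminaries}\label{sec:prelim}

Let $X_i=(x_{i,1},\dots,x_{i,e_i})$ be the Chern roots of $E_i$. For an alphabet $X=(x_1,\dots,x_e)$, we put $\det X=x_1\cdots x_e$ and $\delta=(e-1,\dots,1,0)$. We write $f|_e$ for the result of setting $x_{e+1}=x_{e+2}=\dots=0$. The divided differences are denoted by $\partial_k$, and $\partial_{w_0}$ refers to the longest element of $S_e$.

For a weakly decreasing $\nu\in\mathbb Z^e$, let $s_\nu(X)=\partial_{w_0}x^{\nu+\delta}$. These form a basis of the symmetric Laurent polynomials. For a partition $\mu$ we have $s_\mu(X-Y)=\det\big(h_{\mu_k-k+l}(X-Y)\big)$, where
\[
\sum_rh_r(X-Y)\tau^r=\prod_j(1-y_j\tau)\Big/\prod_k(1-x_k\tau).
\]

\subsection{Words and Schubert polynomials}
A \emph{word} is a finite sequence of distinct integers. We write a permutation $z\in S_\infty$ as the sequence $z_k=z(k)-1$. A nonnegative word is identified with the permutation obtained by appending the missing nonnegative integers in increasing order. The Schubert polynomials of nonnegative words of length $e$ lie in $\mathbb Z[X]$ and are determined by
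\begin{equation}\label{eq:schub}
\Sch_w=x^w\ \text{ if $w$ is decreasing},\qquad
\partial_k\Sch_w=\begin{cases}\Sch_{ws_k},&w_k>w_{k+1},\\0,&w_k<w_{k+1}.\end{cases}
\end{equation}
Hence $\Sch_{w+1}=\det X\cdot\Sch_w$. For an arbitrary word, define
\[
\dep(w)=\max(0,-w_1,\dots,-w_e),\qquad w^+=w+\dep(w),\qquad \Sch_w=(\det X)^{-\dep(w)}\Sch_{w^+}.
\]
Then \eqref{eq:schub} holds for all words.

We use the following standard facts; see \cite{Mac}, and \cite{Wachs,BJS} for the last one.
\begin{itemize}
\item[(S1)] $\Sch_\pi(x;y)=\sum_g\Sch_{g\pi}(x)\Sch_g(-y)$, summed over $g$ with $\ell(g\pi)=\ell(\pi)-\ell(g)$.
\item[(S2)] If $\pi$ has weakly decreasing code $(c_k)$, then $\Sch_\pi(x;y)=\prod_k\prod_{j\le c_k}(x_k-y_j)$.
\item[(S3)] Let $H_n$ be the coinvariant algebra of $S_n$ in $y_1,\dots,y_n$. It has the basis $\{\Sch_g\}_{g\in S_n}$. If $g$ has no descent beyond $n$, then $\Sch_g(-y_n,\dots,-y_1)$ equals $\Sch_{w_0gw_0}(y)$ in $H_n$ when $g\in S_n$, and equals $0$ otherwise. Here $w_0\in S_n$.
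\item[(S4)] An \emph{inverse Grassmannian} permutation $v$ is a shuffle of the small letters $0,\dots,L-1$ with the large letters $L,L+1,\dots$. Suppose that the $k$-th large letter is in position $\phi_k$ and has $\rho_k$ small letters to its right. Then $\Sch_v$ is the generating function of semistandard tableaux of shape $\rho$ whose entries in row $k$ are at most $\phi_k$.
\end{itemize}

The Stanley symmetric function of $z$ satisfies $F_z(X)=\Sch_{1^e\times z}|_e$. An \emph{Edelman--Greene tableau} of $z$ is a tableau with strictly increasing rows and columns whose rows, read from right to left and from top to bottom, form a reduced word of $z$. By \cite{EG},
\begin{equation}\label{eq:EG}
F_z=\sum_Ts_{\operatorname{shape}(T)},
\end{equation}
summed over these tableaux.

\subsection{The preclan rule}
A preclan is a partial matching whose unmatched nodes are marked $+$, marked $-$, or left blank. The following explicit constructions are given in \cite[Sections 3 and 6]{CFXY}: an action $z*\gamma$ of the Demazure monoid by local moves, a length $\ell(\gamma)$, a Richardson preclan $\gamma_{v,\tilde u}$ for two inverse Grassmannian permutations, a permutation $v_\gamma$, and a permutation $g_\gamma$ when $v_\gamma$ is the identity.

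Let $v$ be inverse Grassmannian and let $u$ be $321$-avoiding. As in \cite[Section 7.3]{CFXY}, write $u=w_\lambda\tilde u$, where $w_\lambda$ is Grassmannian of shape $\lambda$, $\tilde u$ is inverse Grassmannian, and $\ell(\tilde u)=\ell(u)+|\lambda|$. Put $\gamma=\gamma_{v,\tilde u}$. Let $\mathcal A(v,u)$ be the set of pairs $(z,R)$ such that
\begin{itemize}
\item $\ell(z*\gamma)=\ell(z)+\ell(\gamma)$, and $v_{z*\gamma}$ is the identity;
\item $R$ is an Edelman--Greene tableau of $g_{z*\gamma}$ of shape $\lambda$.
\end{itemize}
If one of $v,u$ is the identity, we simply take a single pair, with $z$ the other permutation.

\begin{theorem}[{\cite[Theorem 7.14]{CFXY}}]\label{thm:preclan}
We have $\Sch_v\Sch_u=\sum_{(z,R)\in\mathcal A(v,u)}\Sch_z$.
\end{theorem}

\subsection{Flags of subrepresentations}
A \emph{type} is a sequence $\dd=(d^1,\dots,d^r)$ of dimension vectors with sum $e$. Let $Z_\dd$ be the variety of points of $V$ together with a flag of subrepresentations
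\[
E=U^0\supseteq U^1\supseteq\dots\supseteq U^r=0,\qquad\dim U^{s-1}/U^s=d^s.
\]
Let $\Xi_\dd\in H_G^*(V)$ be the pushforward of $[Z_\dd]$.

At the vertex $i$, cut the positions $1,\dots,e_i$ into consecutive \emph{blocks} of sizes $d_i^1,\dots,d_i^r$. A position $k$ in the $s$-th block has \emph{color} $\col(k)=s$. For $f$ symmetric within each block, let $\Gy_if$ be the sum of the images of
\[
f\Big/\prod_{\col(k)<\col(l)}(x_{i,k}-x_{i,l})
\]
under the cosets in $S_{e_i}$ of the Young subgroup of the blocks. This is the Gysin map of the partial flag variety. Since $Z_\dd$ is a subbundle of the trivial bundle $V$ over a product of such varieties, we have
\begin{equation}\label{eq:Xi}
\Xi_\dd=\Big(\prod_i\Gy_i\Big)\prod_a\ \prod_{\col(k)<\col(j)}(x_{h(a),k}-x_{t(a),j}).
\end{equation}

The next lemma is essentially due to Reineke \cite{Rei}.

\begin{lemma}\label{lem:reineke}
Let $N=N^1\oplus\dots\oplus N^r$, where $\Ext^1(N^s,N^t)=0$ for $s\le t$ and $\Hom(N^t,N^s)=0$ for $s<t$. Then the orbit closure of $N$ has class $\Xi_\dd$, where $d^s=\dim N^s$. We call $\dd$ its type.
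\end{lemma}

\begin{proof}
Each $N^s$ has an open orbit. So the locus where $U^{s-1}/U^s\cong N^s$ for all $s$ is open and dense in the irreducible variety $Z_\dd$. On this locus the flag splits, and the representation is isomorphic to $N$. Moreover, $U^s$ is the sum of the images of all maps from $\bigoplus_{t>s}N^t$. Thus the locus maps bijectively onto the orbit, and $Z_\dd$ maps birationally onto its closure.
\end{proof}

For a Dynkin quiver, every $N$ has such a decomposition: list its isotypic components along the Auslander--Reiten quiver. The same works for a Euclidean quiver if $N$ has no regular summand. By uniqueness of the Harder--Narasimhan filtration, the closure of a nonempty stratum of type $\dd$ also has class $\Xi_\dd$. It therefore suffices to expand $\Xi_\dd$.

\section{Laurent Expansion and Globalization}\label{sec:laurent}

Since $Q$ is acyclic, we can give the variables of each $X_i$ a common weight so that $x_{t(a),j}/x_{h(a),k}$ has positive weight for all $a$. We work with formal sums $\sum_{n\ge n_0}f_n$, where $f_n$ is a Laurent polynomial of weight $n$. In this ring the Euler class
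\[
\eu(V)=\prod_a\prod_{k,j}(x_{h(a),k}-x_{t(a),j})
\]
is invertible. For $\Xi\in H_G^*(V)$, define $c_\mu(\Xi)$ as in \eqref{eq:cmu}, and define integers $b_\nu(\Xi)$ by
\begin{equation}\label{eq:bnu}
\frac{\Xi}{\eu(V)}=\sum_\nu b_\nu(\Xi)\prod_is_{\nu_i}(X_i),
\end{equation}
where each $\nu_i\in\mathbb Z^{e_i}$ is weakly decreasing.

\subsection{Laurent expansion}

\begin{lemma}\label{lem:laurent}
Let $X$ and $Y$ have sizes $e$ and $m$, and let $\mu$ be a partition with at most $e$ parts. Expanding in powers of $y_j/x_k$, we have
\[
\frac{s_\mu(X-Y)}{\prod_{k,j}(x_k-y_j)}=s_{\mu-m}(X)+\sum_{\nu:\ \nu_e<-m}g_\nu(Y)\,s_\nu(X)
\]
for some polynomials $g_\nu$.
\end{lemma}

\begin{proof}
For $\alpha\in\mathbb N^e$ we have $\partial_{w_0}x^\alpha=\det\big(h_{\alpha_k-e+l}(X)\big)$. By multilinearity,
\[
s_\mu(X-Y)=\partial_{w_0}\prod_kh_{\mu_k+e-k}(x_k-Y).
\]
Now $h_r(x-Y)$ is the polynomial part of $x^{r-m}\prod_j(x-y_j)$. Its quotient by $\prod_j(x-y_j)$ is therefore $x^{r-m}$ plus powers of $x$ below $x^{-m}$. So the left side of the lemma is $\partial_{w_0}$ applied to $x^{\mu+\delta-m}$ plus monomials with some exponent below $-m$. Such a monomial is sent to $0$ or to $\pm s_\nu$, where $\nu_e$ is its least exponent.
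\end{proof}

\begin{prop}\label{prop:cb}
We have $c_\mu(\Xi)=b_\nu(\Xi)$, where $\nu_i=\mu_i-\dim M_i$.
\end{prop}

\begin{proof}
By linearity we may take $\Xi=\prod_is_{\lambda_i}(E_i-M_i)$. Then $\Xi/\eu(V)$ is a product of quotients as in Lemma \ref{lem:laurent}, one for each vertex. If $i$ is a sink, only the $i$-th factor involves $X_i$. The coefficient of $s_{\nu_i}(X_i)$ in this factor is $1$ if $\lambda_i=\mu_i$, and $0$ otherwise. Delete $i$ and use induction.
\end{proof}

\subsection{Globalization}
The remaining coefficients of \eqref{eq:bnu} appear when $\Omega$ is spread out over a product of Grassmannians.

\begin{prop}\label{prop:global}
Let $P$ be a general representation of dimension vector $n\ge e$, and put $n_i'=\sum_{h(a)=i}n_{t(a)}$. The locus of subrepresentations $U\subseteq P$ with $P/U\in\Omega$ has class
\[
\sum_\lambda b_{\lambda-n'}([\Omega])\prod_is_{\lambda_i}(\mathcal E_i)\in H^*\Big(\prod_iGr_{n_i-e_i}(\mathbb C^{n_i})\Big).
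\]
Here $\mathcal E_i$ is the universal quotient bundle, and $\lambda_i$ fits in the $e_i\times(n_i-e_i)$ rectangle.
\end{prop}

\begin{proof}
Let $\mathcal U_i$ be the universal subbundle. The variety of all such pairs $(U,P)$ is a fiber bundle over the product of Grassmannians. Its class is $[\Omega]$, evaluated on the $\mathcal E_i$, times the Euler classes of the bundles $\Hom(\mathcal U_{t(a)},\mathcal E_{h(a)})$. Its fiber over a general $P$ has the same class. For an arrow $t\to h$, the Euler class is
\[
\prod_k\ \sum_{0\le r\le n_t-e_t}x_{h,k}^{\,n_t-e_t-r}h_r(X_t).
\]
Dropping the upper bound on $r$ turns this into $(\det X_h)^{n_t}/\prod_{k,j}(x_{h,k}-x_{t,j})$.

We drop the bounds for one tail $t$ at a time, proceeding from sinks to sources. When $t$ is reached, the expression has no negative powers of the variables $X_t$. The change then lies in the ideal generated by the $h_r(X_t)$ with $r>n_t-e_t$, which is spanned by Schur polynomials not fitting in the rectangle. So the coefficients we want are unaffected. At the end we have $\prod_i(\det X_i)^{n'_i}\cdot[\Omega]/\eu(V)$.
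\end{proof}

\section{Arrows and Cauchy Kernels}\label{sec:arrows}

Fix a type $\dd$. Since $\eu(V)$ is symmetric in each alphabet, \eqref{eq:Xi} gives
\begin{equation}\label{eq:kernels}
\frac{\Xi_\dd}{\eu(V)}=\Big(\prod_i\Gy_i\Big)\prod_aK_a,\qquad
K_a=\prod_{\col(j)\le\col(k)}\frac1{x_{h(a),k}-x_{t(a),j}}.
\end{equation}
Lascoux \cite{Las} expanded kernels of this form in key polynomials. We need an expansion in Schubert polynomials.

Consider one arrow $a$. Write $Y=(y_1,\dots,y_m)$ for the alphabet at its tail and $X=(x_1,\dots,x_e)$ for the alphabet at its head. Let $\kappa(k)$ be the number of positions at the tail whose color is at most $\col(k)$. For $k=1,\dots,e$ in turn, define
\[
j(k)=\text{the largest integer $\le\kappa(k)$ different from $j(1),\dots,j(k-1)$}.
\]
This integer may be zero or negative.

\begin{definition}\label{def:adm}
Let $u$ be a nonnegative word of length $m$, viewed as a permutation, and put $u_j=j-1$ for $j\le0$. We call $u$ \emph{admissible} for $a$ if, whenever $p<q$ and $u_p>u_q$, there is $k$ with
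\[
p=j(k)\qquad\text{and}\qquad q\notin\{j(1),\dots,j(k)\}.
\]
Its \emph{partner} is the word $u^\vee$ of length $e$ given by $u^\vee_k=-1-u_{j(k)}$. We say that the tail of $a$ \emph{sees} $u$ and that the head \emph{sees} $u^\vee$.
\end{definition}

\begin{prop}\label{prop:cauchy}
We have
\[
K_a=\sum_{u\text{ admissible}}\Sch_u(Y)\,\Sch_{u^\vee}(X).
\]
For admissible $u$, both $u$ and $u^\vee$ increase within each block.
\end{prop}

\begin{proof}
Take $n\gg0$ and extend $Y$ to $y_1,\dots,y_n$. Over $H_n$ we have $\prod_{j\le n}(x_k-y_j)=x_k^n$. Hence, by (S2),
\[
(\det X)^nK_a=\prod_k\prod_{\kappa(k)<j\le n}(x_k-y_j)=\Sch_\pi(X;y_n,\dots,y_1),
\]
where $\pi$ has code $(n-\kappa(1),\dots,n-\kappa(e))$. The value $\pi(k)$ is the least unused integer above $n-\kappa(k)$, so $\pi(k)=n+1-j(k)$ for $k\le e$. By (S1) and (S3), the right side equals
\[
\sum_g\Sch_{g\pi}(X)\,\Sch_{w_0gw_0}(y),
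\]
summed over $g\in S_n$ with $\ell(g\pi)=\ell(\pi)-\ell(g)$.

Put $u=w_0gw_0$. The length condition says that for each inversion $p<q$ of $u$, the value $n+1-p$ precedes the value $n+1-q$ in $\pi$. Every inversion of $\pi$ starts in one of the first $e$ positions, so this is exactly admissibility. In particular, $u$ has no descent beyond $m$. Also $g\pi$ has no descent beyond $e$, and
\[
g\pi(k)-1=n-1-u_{j(k)}=n+u_k^\vee\qquad(k\le e).
\]
Thus $\Sch_{g\pi}=(\det X)^n\Sch_{u^\vee}$. In any fixed degree, the map $\mathbb Z[Y]\to H_n$ is injective for large $n$, and the formula follows.

Finally, $K_a$ is killed by each divided difference acting within a block of $X$ or of $Y$. By \eqref{eq:schub} and linear independence, no $u$ or $u^\vee$ has a descent there.
\end{proof}

\section{Vertices and Stanley Symmetric Functions}\label{sec:vertices}

We now work at one vertex, with alphabet $X=(x_1,\dots,x_e)$ and operator $\Gy$. For a word $w$ of length $e$, let $\hat w$ be obtained by reversing each block.

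\begin{definition}\label{def:diamond}
Let $w$ be a nonnegative word of length $e$ and let $z$ be a permutation, both increasing within each block. They are \emph{compatible} if there are no $k<l\le e$ with $\hat w_k<\hat w_l$ and $z_k<z_l$.

Let $N=1+\max w$, or $N=0$ if $e=0$. The permutation $w\diamond z$ is built as follows.
\begin{itemize}
\item For $k\le e$, put the letter $z_k+N-e$ in position $N-\hat w_k$.
\item Fill the other positions among $1,\dots,N$ with $0,1,\dots,N-e-1$, from left to right.
\item Continue with the letters $z_k+N-e$ for $k=e+1,e+2,\dots$.
\end{itemize}
\end{definition}

When $z$ has no descent beyond $e$, the next statement is close to Pawlowski's theorem \cite{Paw} that the classes of interval positroid varieties are Stanley symmetric functions. At a branch vertex we will need arbitrary $z$.

\begin{prop}\label{prop:vertex}
For $w$ and $z$ as above,
\[
\Gy\big(\Sch_w\cdot\Sch_z|_e\big)=\begin{cases}F_{w\diamond z}(X),&\text{if $w$ and $z$ are compatible},\\0,&\text{otherwise}.\end{cases}
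\]
\end{prop}

\begin{proof}
\emph{Step 1: sorting.} We have $\partial_{w_0}=\Gy\,\partial'$, where $\partial'$ belongs to the longest element of the Young subgroup. Since $\partial'\Sch_{\hat w}=\Sch_w$ and $\Sch_z|_e$ is symmetric within blocks, the left side is $\partial_{w_0}(\Sch_{\hat w}\cdot\Sch_z|_e)$.

Suppose that $\hat w_k<\hat w_{k+1}$, so that $\Sch_{\hat w}=\partial_k\Sch_{\hat ws_k}$. We use the identity
\[
\partial_{w_0}(\partial_kf\cdot g)=\partial_{w_0}(f\cdot\partial_kg).
\]
If $z_k<z_{k+1}$, the expression vanishes, and the pair is not compatible. Otherwise we may exchange the entries in positions $k,k+1$ of both $\hat w$ and $z$. This changes neither the compatibility condition nor the permutation built in Definition \ref{def:diamond}. Repeating, we reduce to the case $\hat w=\lambda+\delta$ for a partition $\lambda$, where compatibility is automatic.

\emph{Step 2: symmetrization.} For $f\in\mathbb Z[x_1,x_2,\dots]$, put $\Phi(f)=\partial_{w_0}(x^\delta f|_e)$. Let $\pi_k f=\partial_k(x_kf)$. We claim that
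\begin{equation}\label{eq:Phi}
\Phi\pi_k=\Phi\qquad\text{for all }k\ge1.
\end{equation}
Take $n\gg0$, and let $\Pi$ be the product of the $\pi_k$ along a reduced word of the longest element of $S_n$. Then $\Pi x^\alpha=\det(h_{\alpha_k-k+l})$. If the last nonzero entry of $\alpha$ is in position $p>e$, this determinant is zero or, up to sign, a Schur polynomial with $p$ rows. It then vanishes in $e$ variables. For the other $\alpha$ it restricts to $\Phi(x^\alpha)$. So $\Phi(f)=(\Pi f)|_e$, and \eqref{eq:Phi} follows from $\Pi\pi_k=\Pi$.

\emph{Step 3: inserting letters.} Let $z\in S_n$ and $0\le p\le n$. Let $z^{(p)}$ be obtained by adding $1$ to every letter and inserting $0$ after position $p$. Then $\Sch_{z^{(n)}}=x_1\cdots x_n\Sch_z$, and so
\begin{equation}\label{eq:insert}
\Sch_{z^{(p)}}=\partial_{p+1}\cdots\partial_n(x_1\cdots x_n\Sch_z)=\pi_{p+1}\cdots\pi_n(x_1\cdots x_p\Sch_z).
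\end{equation}
Using this $e$ times with $p=0$, we get $\Phi(\Sch_z)=\Phi(\Sch_{1^e\times z})=F_z(X)$.

Now let $p$ be the number of rows of $\lambda$, and let $\bar\lambda$ be $\lambda$ without its first column. Multiplication by $x^{\bar\lambda}$ commutes with $\pi_k$ for $k>p$. So \eqref{eq:Phi} and \eqref{eq:insert} give
\[
\Phi(x^\lambda\Sch_z)=\Phi(x^{\bar\lambda}\Sch_{z^{(p)}}).
\]
Remove all columns in this way. The inserted letters increase from left to right, and $\lambda_k$ of them follow the letter coming from $z_k$. The resulting permutation is $w\diamond z$. Hence $\Phi(x^\lambda\Sch_z)=F_{w\diamond z}(X)$.
\end{proof}

At a leaf there is only one word. For any $w$ increasing within blocks, \eqref{eq:schub} gives
\begin{equation}\label{eq:leaf}
\Gy\,\Sch_w=\partial_{w_0}\Sch_{\hat w}=\begin{cases}s_{\hat w-\delta}(X),&\text{if $\hat w$ is decreasing},\\0,&\text{otherwise}.\end{cases}
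\end{equation}

\section{Forks and Preclans}\label{sec:forks}

From now on $Q$ is of type $A$, $D$, $\widetilde A$ or $\widetilde D$. A \emph{fork} with \emph{center} $c$ is a pair of arrows joining $c$ to two leaves. We fix one fork in type $D$ and two disjoint forks in type $\widetilde D$, and only these will be called forks. In type $\widetilde D_4$ we choose them so that the two arrows of one fork both enter or both leave the center.

The arrows at any vertex now fall into at most two \emph{branches}. Each branch is a single arrow or a fork centered at that vertex.

\begin{definition}\label{def:reduced}
The quiver is \emph{reduced} if every fork has an arrow pointing to its center, and no two forks have the same center.
\end{definition}

\subsection{Unfolding}
Let $D=\dim V-\dim Z_\dd$ be the degree of $\Xi_\dd$.

\begin{definition}\label{def:unfold}
Take a fork with center $c$ and leaves $+,-$ whose two arrows both enter or both leave $c$. Its \emph{unfolding} $(Q',\dd',\nu')$ is defined as follows.
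\begin{itemize}
\item Add a vertex $o$. Replace the fork by one arrow between $c$ and $o$, which enters $c$ if the old arrows did and leaves $c$ otherwise. Add the new fork $+\to o\leftarrow-$.
\item Put $d'^s_o=d^s_++d^s_-$, so that $e_o=e_++e_-$.
\item Put $L=\max(0,\,D-|\nu_+|-|\nu_-|)$, and
\[
\nu'_\pm=\nu_\pm+L,\qquad\nu'_o=(-e_o-L,\dots,-e_o-L).
\]
\end{itemize}
The other entries of $\dd$ and $\nu$ are unchanged.
\end{definition}

A reduced quiver is reached after at most one unfolding in type $D$, and at most two in type $\widetilde D$.

\begin{prop}\label{prop:unfold}
We have $b_\nu(\Xi_\dd)=b_{\nu'}(\Xi_{\dd'})$.
\end{prop}

\begin{proof}
Let $V'$ be the representation space of $Q'$, and put $Y=X_+\cup X_-$. The open subset of $V'$ where $E_+\oplus E_-\to E_o$ is bijective is $GL(E_o)\times V$. Over it, the flag in $E_o$ is the image of the sum of the flags in $E_\pm$, so $Z_{\dd'}$ restricts to $GL(E_o)\times Z_\dd$. Therefore $\Xi_{\dd'}$ has degree $D$ and
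\[
\Xi_{\dd'}|_{X_o=Y}=\Xi_\dd.
\]

Write $\eu(V')=AB$, where $B=\prod_{x\in X_o,\,y\in Y}(x-y)$. The substitution $X_o=Y$ takes the series $\Xi_{\dd'}/A$ to $\Xi_\dd/\eu(V)$. Let $g(X_o,X_+,X_-)$ be the coefficient of $\prod_{i\ne o,\pm}s_{\nu_i}(X_i)$ in $\Xi_{\dd'}/A$. It is homogeneous. We may assume that its degree is $|\nu_+|+|\nu_-|$, since otherwise both sides of the proposition vanish.

We claim that $(\det X_o)^Lg$ is a polynomial. If the new arrow is $o\to c$, then $g$ has no negative exponents. If it is $c\to o$, then each monomial of $g$ is an ordinary monomial of degree at most $D$ times a monomial in the inverses of the variables $X_o$. The latter has degree at least $\deg g-D\ge-L$. This proves the claim.

So we can write
\[
(\det X_o)^Lg=\sum_\lambda g_\lambda(X_+,X_-)\,s_\lambda(X_o-Y),
\]
where $\lambda$ has at most $e_o$ parts. By Lemma \ref{lem:laurent}, the coefficient of $s_{\nu_o'}(X_o)$ in $g/B$ is $g_\varnothing$. Setting $X_o=Y$ shows that
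\[
g_\varnothing=(\det Y)^L\,g(Y,X_+,X_-).
\]
Now compare the coefficients of $s_{\nu'_+}(X_+)s_{\nu'_-}(X_-)$ on the two sides.
\end{proof}

\subsection{Words coming from leaves}
Consider an arrow joining a vertex $c$ to a leaf, with an admissible word $u$. In view of \eqref{eq:leaf}, we call $u$ \emph{proper} if the word seen by the leaf becomes decreasing when its blocks are reversed. This means that its entries of smaller color are larger. Write $e=e_c$ and $X=X_c$.

\begin{lemma}\label{lem:out}
If the arrow leaves $c$ and $u$ is proper, then the permutation $u$ is $321$-avoiding.
\end{lemma}

\begin{proof}
No inversion of $u$ starts outside the positions $j(k)$, so the entries outside these positions increase. It suffices to show that the entries in these positions increase as well.

Suppose that $j(k)<j(l)$ and $u_{j(k)}>u_{j(l)}$. Admissibility gives $k<l$. Since $u_k^\vee<u_l^\vee$ and $u$ is proper, $k$ and $l$ have the same color. Then $\kappa(k)=\kappa(l)$, which forces $j(l)<j(k)$. This is a contradiction.
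\end{proof}

\begin{lemma}\label{lem:in}
Suppose that the arrow enters $c$ and $u$ is proper. Put $w=u^\vee$ and $L=\dep(w)$. Let $w^\sharp$ be the inverse Grassmannian permutation whose $L$ small letters occupy the positions
\[
\{k\le e:\ w_k<0\}\ \cup\ \{e+r:\ 1\le r\le L,\ -r\text{ does not occur in }w\}.
\]
Then $w^\sharp$ increases within each block, and $\Sch_w=(\det X)^{-L}\,\Sch_{w^\sharp}|_e$.
\end{lemma}

\begin{proof}
The nonpositive values of $j(k)$ occur in the order $0,-1,-2,\dots$. So the nonnegative entries of $w$ are $0,1,2,\dots$ from left to right.

The negative entries also increase. To see this, let $k<l$ with $j(k),j(l)\ge1$; we need $u_{j(k)}>u_{j(l)}$. If $j(l)<j(k)$, this follows from admissibility. If $j(k)<j(l)$, then $j(k)\le\kappa(k)<j(l)$, because $j(l)$ was not chosen at step $k$. So $j(k)$ has smaller color than $j(l)$, and we use properness. It follows that the first $e$ letters of $w^\sharp$ are in the same relative order as $w$, which gives the first assertion.

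Suppose that a nonnegative entry of $w$ in position $k$ is followed by a negative one. Exchanging them applies $\partial_k$ to both $\Sch_{w^+}$ and $\Sch_{w^\sharp}|_e$. So it suffices to prove $\Sch_{w^+}=\Sch_{w^\sharp}|_e$ for words of the form
\[
w^+=(L,L+1,\dots,L+p-1,\ r_1,\dots,r_q),\qquad 0\le r_1<\dots<r_q<L,\quad p+q=e.
\]
Put $\rho_k=r_{q+1-k}-(q-k)$. Reversing each of the two runs gives a decreasing word, so \eqref{eq:schub} yields
\begin{equation}\label{eq:rect}
\Sch_{w^+}=(x_1\cdots x_p)^L\,s_\rho(x_{p+1},\dots,x_e).
\end{equation}
By (S4), $\Sch_{w^\sharp}$ enumerates tableaux of shape $(L^p,\rho)$ whose first $p$ rows have the bounds $1,\dots,p$ and whose other rows have bounds above $e$. Row $k\le p$ is then filled with $k$. Discarding tableaux with an entry above $e$ leaves exactly \eqref{eq:rect}.
\end{proof}

For an arrow leaving $c$, the word $w$ seen by $c$ is nonnegative, and we put $w^\sharp=w$.

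\begin{prop}\label{prop:fork}
Suppose that the two arrows of a fork carry proper words, and that the first arrow enters the center. Let $w,w'$ be the words seen by the center. Then
\[
\Sch_w\Sch_{w'}=(\det X)^{-\dep(w)-\dep(w')}\sum_{(z,R)\in\mathcal A(w^\sharp,w'^\sharp)}\Sch_z|_e,
\]
and every $z$ in the sum increases within each block.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:out} and \ref{lem:in}, $w^\sharp$ is inverse Grassmannian and $w'^\sharp$ is $321$-avoiding. Apply Theorem \ref{thm:preclan} and restrict to $e$ variables. The product $\Sch_{w^\sharp}\Sch_{w'^\sharp}$ is symmetric within each block, so no $z$ has a descent within a block.
\end{proof}

\section{Schur Expansion}\label{sec:schur}

\subsection{Laced tableaux}
Let $Q$ be reduced. Give every vertex exactly two branches by adding empty ones, and order them so that a fork comes second. Order the two arrows of each fork so that the first enters the center.

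\begin{definition}\label{def:laced}
A \emph{laced tableau} of type $\dd$ and weight $\nu$ consists of the following choices.
\begin{enumerate}
\item An admissible word for each arrow, which is proper if the arrow belongs to a fork.
\item For each fork, whose center sees the words $w,w'$, a pair $(z,R)\in\mathcal A(w^\sharp,w'^\sharp)$.
\end{enumerate}
These choices attach a permutation and a shift to every branch:
\[
\begin{array}{c|c|c}
\text{branch}&\text{permutation}&\text{shift}\\\hline
\text{empty}&\text{identity}&0\\
\text{single arrow, seen as }w&w^+&\dep(w)\\
\text{fork}&z&\dep(w)+\dep(w')
\end{array}
\]
Let $\alpha_i,\beta_i$ be the two permutations at the vertex $i$, with $\alpha_i$ regarded as a word of length $e_i$. They are required to be compatible. Let $L_i$ be the sum of the two shifts. The last choice is:
\begin{enumerate}\setcounter{enumi}{2}
\item For each vertex $i$, an Edelman--Greene tableau of $\alpha_i\diamond\beta_i$ of shape $\nu_i+L_i$.
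\end{enumerate}
In particular, $\nu_i+L_i$ must be a partition.
\end{definition}

\begin{theorem}\label{thm:main}
If $Q$ is reduced, then $b_\nu(\Xi_\dd)$ is the number of laced tableaux of type $\dd$ and weight $\nu$.
\end{theorem}

\begin{proof}
Substitute Proposition \ref{prop:cauchy} into \eqref{eq:kernels}. Every Schubert polynomial that occurs is symmetric within blocks, so the operators $\Gy_i$ can be applied term by term:
\[
\frac{\Xi_\dd}{\eu(V)}=\sum\ \prod_i\Gy_i\Big(\prod_{w\text{ seen by }i}\Sch_w(X_i)\Big).
\]
The sum is over all choices of admissible words, and only finitely many of them contribute in each weight. By \eqref{eq:leaf}, a term vanishes unless the words on the forks are proper. So we may sum over the choices in (1).

Expanding each fork by Proposition \ref{prop:fork} introduces the choices in (2). The factor at $i$ becomes
\[
(\det X_i)^{-L_i}\,\Gy_i\big(\Sch_{\alpha_i}\cdot\Sch_{\beta_i}|_{e_i}\big).
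\]
By Proposition \ref{prop:vertex}, we obtain
\begin{equation}\label{eq:component}
\frac{\Xi_\dd}{\eu(V)}=\sum\ \prod_i(\det X_i)^{-L_i}\,F_{\alpha_i\diamond\beta_i}(X_i),
\end{equation}
summed over the choices in (1) and (2) which are compatible at every vertex. By \eqref{eq:EG}, the coefficient of $s_{\nu_i}(X_i)$ in the $i$-th factor is the number of choices at $i$ in (3).
\end{proof}

\begin{proof}[Proof of the theorems in the Introduction]
By Lemma \ref{lem:reineke} and the discussion after it, $[\Omega]=\Xi_\dd$ in all the cases considered. Proposition \ref{prop:cb} identifies each quiver coefficient with a number $b_\nu(\Xi_\dd)$. Proposition \ref{prop:global} does the same for each Schubert coefficient. By Proposition \ref{prop:unfold} we may pass to a reduced quiver, where Theorem \ref{thm:main} applies.
\end{proof}

\subsection{An example of Euclidean type}

\begin{example}
Let $Q$ be the Kronecker quiver $1\rightrightarrows2$. Let $\Omega$ be the orbit closure of the sum of the indecomposable representations of dimensions $(1,2)$ and $(2,1)$, so that $\dd=((1,2),(2,1))$. For both arrows we have $\kappa=(1,1,3)$ and $j=(1,0,3)$.

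We compute the coefficients with $\mu_1=\varnothing$. Exactly three pairs $(u,u')$ of admissible words contribute at the vertex $1$, each with the empty tableau. In each case $L_2=6=\dim M_2$, so the tableau at the vertex $2$ has shape $\mu_2$.
\[
\begin{array}{c|c|c|c}
(u,u')&(\alpha_2,\beta_2)&\alpha_2\diamond\beta_2&F_{\alpha_2\diamond\beta_2}\\\hline
(012,\,201)&(230,\,031)&14023&s_{31}\\
(102,\,102)&(130,\,130)&20413&s_{31}+s_{22}\\
(201,\,012)&(031,\,230)&30142&s_{31}
\end{array}
\]
Thus $c_{\varnothing,(3,1)}(\Omega)=3$ and $c_{\varnothing,(2,2)}(\Omega)=1$. These agree with the values that Buch found by computer in \cite[Section 3.3]{Buch}.
\end{example}

\end{document}
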